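\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem,fullpage,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the mirror theorem for $\Sym^d\P^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove Silversmith's equivariant mirror theorem for the orbifold $\Sym^d\P^r$, removing its dependence on two conjectural combinatorial identities. The proof consists of a dimension estimate, a count of lines through two points, and a first-order linear recursion. As an application, we obtain a graph-sum algorithm that reduces the Gromov-Witten invariants of $\Sym^d\P^r$ in every genus to Hurwitz-Hodge integrals.
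\end{abstract}
\maketitle

\section{Introduction}
A mirror theorem identifies a generating function $J$ of genus-zero Gromov-Witten invariants with an explicit hypergeometric series $I$. Such theorems are known for projective spaces \cite{Giv96}, weighted projective spaces \cite{CCLT}, and toric stacks \cite{CCIT}, among other targets. Much less is known for orbifolds with nonabelian isotropy groups. Silversmith \cite{Sil} found an $I$-function for the symmetric product $\Sym^d\P^r=[(\P^r)^d/\mathfrak S_d]$, to first order in the variables $\mathbf x$ attached to the sectors. He proved the corresponding mirror theorem \cite[Thm.~6.3, Cor.~6.6]{Sil} on the assumption of two conjectural identities \cite[Identities 7.1 and 7.2]{Sil}.

We give a short proof that needs neither identity.

\medskip
\noindent\textbf{Theorem \ref{thm:mirror}.}
For all $d,r\ge1$, in torus-equivariant Chen-Ruan cohomology,
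$$I_{\Sym^d\P^r}=J_{\Sym^d\P^r}\mod(\mathbf x)^2.$$
Here $J_{\Sym^d\P^r}$ is defined in \eqref{eq:J}, and $I_{\Sym^d\P^r}$ is Silversmith's series \eqref{eq:I}.
\medskip

To our knowledge, the only earlier proof is the conditional one in \cite{Sil}. It follows the strategy of \cite{Brown,CCIT} and has two stages.
\begin{enumerate}
\item The torus-fixed stable maps are classified using Losev-Manin spaces, and their virtual normal bundles are computed.
\item The Givental cone is characterized by a recursion among poles of arbitrary order, together with a condition at each fixed point. Both are then checked for $I$. The second check uses orbifold quantum Riemann-Roch and the conjectural identities.
\end{enumerate}
Our starting point is that, modulo $(\mathbf x)^2$, the $J$-function involves only two-pointed rational curves. An \'etale cover of such a curve is a disjoint union of two-pointed rational curves. This allows us to replace the two stages by the following.
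\begin{enumerate}[label=(\arabic*$'$)]
\item Two-point invariants without $\psi$-classes vanish in degree at least $2$, because the evaluation map has too small an image. In degree $1$ they count a single line (Section \ref{sec:two}).
\item These invariants give a first-order recursion for the descendant invariants. The coefficients of $I$ solve it by a shift of the summation index (Section \ref{sec:mirror}).
\end{enumerate}
From the general theory we use only the virtual class, the string and divisor equations, and the topological recursion relation.

Several of the ideas have precedents. Step ($2'$) is the classical computation of the $J$-function of $\P^r$ from its quantum differential equation \cite{Giv96,Pan}, and we take the formula for $I$ from \cite{Sil}. Costello \cite{Cos} studied maps to symmetric products through covers of the source curve. He also remarked that the small quantum cohomology of a variety determines that of its symmetric products; Proposition \ref{prop:primary} is an explicit instance, which we prove directly. Closest to step ($1'$) are the work of Wise \cite{Wise}, who treated $\Sym^2\P^2$ by elementary curve counts and dimension estimates, and that of Cheong \cite{Cheong}, who computed two-point invariants and divisor operators for symmetric products of resolved type $A$ surface singularities.

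\begin{rem}
The paper \cite{Sil} also gives an algorithm that reduces all Gromov-Witten invariants of $\Sym^d\P^r$ to Hurwitz-Hodge integrals \cite[Thm.~4.5]{Sil}, and uses it to prove the mirror theorem. In Section \ref{sec:appendix} we argue in the opposite direction and deduce such an algorithm from our two-point formula. That is the only place where we use localization. We do not reprove the description of the individual fixed loci in \cite{Sil} or its characterization of the cone, and we make no claim about the two identities themselves.
\end{rem}

\section{Notation and background}\label{sec:background}
Fix $d,r\ge1$ and let $X=\Sym^d\P^r$, over $\C$, with the diagonal action of $T=(\C^*)^{r+1}$. Cohomology is $T$-equivariant, with scalars extended to $F=\Q(\alpha_0,\ldots,\alpha_r)$. Thus
$$H^*(\P^r)=F[h]/(R(h)),\qquad R(\xi)=\prod_{i=0}^r(\xi-\alpha_i),$$
where the hyperplane class $h$ restricts to $\alpha_j$ at the $j$th coordinate point. The integral $\int_{\P^r}h^k$ is $0$ for $k<r$ and $1$ for $k=r$.

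\subsection{Sectors}
The inertia stack $IX$ has one component $X_\pi$ for each partition $\pi=(\eta_1,\ldots,\eta_\ell)$ of $d$. Let $\Aut(\pi)$ be the group that permutes equal parts. A permutation of cycle type $\pi$ has fixed locus $Y=(\P^r)^\ell$ in $(\P^r)^d$, and $X_\pi$ is the quotient of $Y$ by its centralizer, a group of order
$$c_\pi=\abs{\Aut(\pi)}\,\eta_1\cdots\eta_\ell.$$
The sector $X_\pi$ has age $r(d-\ell)/2$ and coarse space $\overline Y=Y/\Aut(\pi)$. Its cohomology is the $\Aut(\pi)$-invariant part of
$$H^*(Y)=F[h_1,\ldots,h_\ell]/(R(h_1),\ldots,R(h_\ell)).$$
We write $1_\pi$ for its unit, and $1=1_{(1,\ldots,1)}$. The decomposition $H^*_{CR}(X)=\bigoplus_\pi H^*(X_\pi)$ is orthogonal for the Poincar\'e pairing, which on $H^*(X_\pi)$ is $(u,v)=c_\pi^{-1}\int_Yuv$. Let $\{\gamma_\phi\}$ and $\{\gamma^\phi\}$ be dual bases of $H^*_{CR}(X)$.

Let $H\in H^*(X)$ be the sum of the $d$ hyperplane classes. We use two operators on $H^*(Y)$:
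\begin{equation}\label{eq:HN}
H=\sum_{a=1}^\ell\eta_ah_a,\qquad N=\sum_{a=1}^\ell\eta_aN_a.
\end{equation}
The first is multiplication by the restriction of $H$. In the second, $N_a=p_a^*p_{a*}$, where $p_a:Y\to(\P^r)^{\ell-1}$ forgets the $a$th factor. Both operators preserve $H^*(X_\pi)$, so both act on $H^*_{CR}(X)$.

\subsection{Stable maps and their invariants}
Let $\Mbar_{g,n}(X,\beta)$ be the stack of twisted stable maps \cite{AGV} of degree $\beta$ with respect to $H$. A map $f:C\to X$ is the same as a diagram
$$C\xleftarrow{\ \rho\ }C'\xrightarrow{\ f'\ }\P^r$$
with $\rho$ finite \'etale of degree $d$. The map $f'$ has total degree $\beta$, and $f^*TX=\rho_*f'^*T\P^r$. On coarse spaces, evaluation at a mark $b_j$ records the images under $f'$ of the points over $b_j$, each weighted by the ramification index of the cover of coarse curves. The invariants are
$$\langle u_1\psi^{k_1},\ldots,u_n\psi^{k_n}\rangle_{g,\beta}=\int_{[\Mbar_{g,n}(X,\beta)]^{\vir}}\prod_j\psi_j^{k_j}\ev_j^*u_j,$$
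where $\psi_j$ is the cotangent class of the coarse curve.\footnote{We do not trivialize the marked gerbes. One may instead equip them with sections, as in \cite{Liu,Sil}. This gives the same invariants once the virtual class carries its customary weight; see \cite[\S2.2]{CCLT} and \cite[\S2.5]{Tseng}.} We omit $g$ when $g=0$, and set unstable invariants equal to zero.

We use the following standard relations; see \cite{AGV} and \cite[\S2.5]{Tseng}. Let $D$ be an untwisted class of degree $0$ or $2$. Then $\langle D,u,v\rangle_0=(Du,v)$, and the $\psi$-classes vanish on $\Mbar_{0,3}(X,0)$. If $\beta>0$ or $2g-2+n>0$, the \emph{string and divisor equations} say that
\begin{equation}\label{eq:divisor}
\langle D,u_1\psi^{k_1},\ldots,u_n\psi^{k_n}\rangle_{g,\beta}=\Big(\int_\beta D\Big)\langle u_1\psi^{k_1},\ldots,u_n\psi^{k_n}\rangle_{g,\beta}+\sum_{j:\,k_j>0}\langle\ldots,Du_j\psi^{k_j-1},\ldots\rangle_{g,\beta}.
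\end{equation}
The three-point \emph{topological recursion relation} says that
\begin{equation}\label{eq:TRR}
\langle u_1\psi^{k+1},u_2\psi^l,u_3\rangle_\beta=\sum_{\beta_1+\beta_2=\beta}\sum_\phi\langle u_1\psi^k,\gamma_\phi\rangle_{\beta_1}\langle\gamma^\phi,u_2\psi^l,u_3\rangle_{\beta_2}.
\end{equation}

The $J$-function is
\begin{equation}\label{eq:J}
J_X(Q,\theta,z)=z+\theta+\sum_{n,\beta\ge0}\sum_\phi\frac{Q^\beta}{n!}\Big\langle\underbrace{\theta,\ldots,\theta}_n,\frac{\gamma_\phi}{z-\psi}\Big\rangle_\beta\gamma^\phi,
\end{equation}
where functions of $z$ are expanded at $z=\infty$. By definition, $J_X(Q,\theta,-z)$ is a point of the Givental cone $\mathcal L_X$. Finally, define operators $S_\beta=S_\beta(z):H^*_{CR}(X)\to H^*_{CR}(X)[[z^{-1}]]$ by
$$S_0=\mathrm{id},\qquad(S_\beta u,v)=\Big\langle u,\frac v{z-\psi}\Big\rangle_\beta\quad\text{for }\beta>0.$$

\section{Two-pointed rational curves in \texorpdfstring{$\Sym^d\P^r$}{Sym\^{}d P\^{}r}}\label{sec:two}
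This section contains all the geometry needed for the mirror theorem. Its goal is the following formula.

\begin{prop}\label{prop:primary}
For $u,v\in H^*_{CR}(X)$, we have $\langle u,v\rangle_1=(Nu,v)$, and $\langle u,v\rangle_\beta=0$ for $\beta\ge2$.
\end{prop}

\begin{lem}\label{lem:cover}
Let $(f:C\to X)\in\Mbar_{0,2}(X,\beta)$. Each connected component of $C'$ has exactly one point over $b_1$ and exactly one over $b_2$.
\end{lem}
\begin{proof}
Suppose a component has arithmetic genus $g'$ and has $n_j\ge1$ points over $b_j$. Its log dualizing sheaf has degree $2g'-2+n_1+n_2$. Since $\rho$ is \'etale, this sheaf is pulled back from the log dualizing sheaf of $C$, which has degree $0$. Hence $g'=0$ and $n_1=n_2=1$.
\end{proof}

Both marks therefore map to the same sector $X_\pi$, where $\pi=(\eta_1,\ldots,\eta_\ell)$ lists the degrees over $C$ of the connected components $C'_1,\ldots,C'_\ell$ of $C'$. In particular, $S_\beta$ preserves sectors. Fix $\pi$, let $\Mbar_\beta\subseteq\Mbar_{0,2}(X,\beta)$ be the corresponding open and closed substack, and let $\ev:\Mbar_\beta\to\overline Y\times\overline Y$ be the evaluation map.

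\begin{lem}\label{lem:line}
Let $y_1,\ldots,y_\ell,y_a'$ be distinct points of $\P^r$. Let $y=(y_1,\ldots,y_\ell)$, and let $y'$ be the result of replacing $y_a$ by $y_a'$. Exactly one point of $\Mbar_1$ evaluates to the image of $(y,y')$. It is unobstructed and has $\prod_{c\ne a}\eta_c$ automorphisms.
\end{lem}
\begin{proof}
Given such a map, number the components so that the point of $C'_c$ over $b_1$ maps to $y_c$. Exactly one irreducible component $E$ of $C'$ is not contracted by $f'$. Since $y_a$ does not occur in $y'$, we have $E\subseteq C'_a$, and the two marks of $C'_a$ map to $y_a$ and $y_a'$.

Suppose $C$ is reducible. Its dual tree has at least two leaves, and by stability any leaf other than $\rho(E)$ carries both marks. So $\rho(E)$ is an unmarked leaf. It has at most one orbifold point and is therefore simply connected, so $E$ is also an unmarked leaf. The rest of $C'_a$ is then connected, contracted, and contains both marks. This contradicts $y_a\ne y_a'$.

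Thus $C$ is smooth, and $f$ is equivalent to the following data on coarse curves, with $b_1=0$ and $b_2=\infty$. The cover $C'_c\to C$ is $\zeta\mapsto\zeta^{\eta_c}$. For $c\ne a$, the map $f'$ sends $C'_c$ to $y_c$. It sends $C'_a$ isomorphically to the line through $y_a$ and $y_a'$, with $0\mapsto y_a$ and $\infty\mapsto y_a'$. Such data exist and are unique up to rescaling the coordinates.

An automorphism must preserve each $C'_c$. It is the identity on $C'_a$, hence on $C$. The automorphism group is therefore the group $\prod_{c\ne a}\mu_{\eta_c}$ of deck transformations of the other components. Finally, $H^1(C,f^*TX)=H^1(C',f'^*T\P^r)=0$, because the coarse curve of $C'$ is a disjoint union of copies of $\P^1$ and $T\P^r$ is globally generated.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:primary}]
We may assume $u,v\in H^*(X_\pi)$. The virtual dimension of $\Mbar_\beta$ is
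$$e=(r+1)\beta+(dr-3)+2-r(d-\ell)=(\ell+\beta)r+(\beta-1).$$
At most $\beta$ of the curves $C'_c$ are not contracted. By Lemma \ref{lem:cover}, $\ev$ therefore lands in the closed $T$-invariant set
$$W_\beta=q\big(\{(y,y'):y_c\ne y'_c\text{ for at most $\beta$ indices }c\}\big),$$
where $q:Y\times Y\to\overline Y\times\overline Y$ is the quotient map. This set has dimension at most $(\ell+\beta)r$. The class $\ev_*[\Mbar_\beta]^{\vir}$ comes from the equivariant Chow group $A^T_e(W_\beta)_\Q$. That group is zero if $e>\dim W_\beta$, and has the $e$-dimensional components as a basis if $e=\dim W_\beta$ \cite{EG}. This proves the vanishing for $\beta\ge2$.

For $\beta=1$, the components of $W_1$ are the images of the $e$-dimensional varieties
$$\Delta_a=\{(y,y'):y_c=y'_c\text{ for all }c\ne a\}.$$
We claim that
$$\ev_*[\Mbar_1]^{\vir}=\frac1{c_\pi}\sum_a\eta_a\,q_*[\Delta_a].$$
It suffices to compare multiplicities at a general point of $q(\Delta_a)$. On the left the multiplicity is $1/\prod_{c\ne a}\eta_c$, by Lemma \ref{lem:line}. On the right, the point has $\abs{\Aut(\pi)}$ preimages in $\bigsqcup_c\Delta_c$, one for each lift of its first entry to $Y$, and each lies in a $\Delta_c$ with $\eta_c=\eta_a$. The multiplicity is thus $\abs{\Aut(\pi)}\eta_a/c_\pi$, which is the same. Since $\int_{\Delta_a}u\boxtimes v=\int_Y(N_au)v$, the claim gives $\langle u,v\rangle_1=(Nu,v)$.
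\end{proof}

\section{The \texorpdfstring{$I$}{I}-function and the mirror theorem}\label{sec:mirror}
We first write down the quantum differential equation, one degree at a time.

\begin{lem}\label{lem:recursion}
For $\beta\ge1$, we have $(H+\beta z)S_\beta=S_\beta H+S_{\beta-1}N$.
\end{lem}
\begin{proof}
We compute $\big\langle H,u,\frac{zv}{z-\psi}\big\rangle_\beta$ in two ways. By \eqref{eq:divisor} it equals $((H+\beta z)S_\beta u,v)$. Writing $\frac z{z-\psi}=1+\frac\psi{z-\psi}$ and applying \eqref{eq:TRR}, we see that it also equals
$$\sum_{\beta_1+\beta_2=\beta}(S_{\beta_1}A_{\beta_2}u,v),\qquad\text{where }(A_mu,v)=\langle H,u,v\rangle_m.$$
We have $A_0=H$. By \eqref{eq:divisor} and Proposition \ref{prop:primary}, $A_1=N$ and $A_m=0$ for $m\ge2$.
\end{proof}

To solve the recursion, fix $\pi$. For a polynomial $p\in F[\xi_1,\ldots,\xi_\ell]$, set
$$\Phi^\pi_\beta(p)=\sum_{\substack{L_1,\ldots,L_\ell\ge0\\L_1+\cdots+L_\ell=\beta}}\frac{p\big(h_1+\frac{L_1}{\eta_1}z,\ldots,h_\ell+\frac{L_\ell}{\eta_\ell}z\big)}{\prod_{a=1}^\ell\prod_{k=1}^{L_a}R\big(h_a+\frac k{\eta_a}z\big)}\in H^*(Y)((z^{-1})).$$
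For $u\in H^*(Y)$, let $[u]$ be the unique polynomial of degree at most $r$ in each variable that takes the value $u$ at $(h_1,\ldots,h_\ell)$.

\begin{prop}\label{prop:S}
For $u\in H^*(X_\pi)$ and $\beta\ge0$, we have $S_\beta u=\Phi^\pi_\beta([u])$.
\end{prop}
\begin{proof}
This is clear for $\beta=0$. Let $\beta\ge1$. The definition of $\Phi=\Phi^\pi$ gives two identities:
\begin{align*}
(H+\beta z)\Phi_\beta(p)&=\sum_a\eta_a\Phi_\beta(\xi_ap),\\
\Phi_\beta(R(\xi_a)p)&=\Phi_{\beta-1}(p)\qquad\text{if $p$ does not involve $\xi_a$.}
\end{align*}
The first holds because $\sum_a\eta_a(h_a+L_az/\eta_a)=H+\beta z$. In the second, the terms with $L_a=0$ vanish since $R(h_a)=0$. In the other terms, $R(h_a+L_az/\eta_a)$ cancels a factor of the denominator, which lowers $L_a$ by one.

Now $[N_au]$ is the coefficient of $\xi_a^r$ in $[u]$, so $\xi_a[u]=[h_au]+R(\xi_a)[N_au]$. With \eqref{eq:HN}, the two identities give
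$$(H+\beta z)\Phi_\beta([u])=\Phi_\beta([Hu])+\Phi_{\beta-1}([Nu]).$$
This is the recursion of Lemma \ref{lem:recursion}. By induction on $\beta$, the difference $Bu=S_\beta u-\Phi_\beta([u])$ satisfies $\beta zB=BH-HB$. Comparing the highest powers of $z$ shows that $B=0$.
\end{proof}

Take variables $\mathbf t=(t_0,\ldots,t_r)$ and $\mathbf x=(x_\pi)$, with $\pi$ running over the partitions of $d$. Put
$$H_i=H-d\alpha_i,\qquad\tau=\sum_it_iH_i,\qquad t=\sum_it_i.$$
Silversmith's $I$-function is
\begin{equation}\label{eq:I}
I_X(Q,\mathbf t,\mathbf x,z)=e^{\tau/z}\sum_\pi\big(z\delta_{\pi,(1,\ldots,1)}+x_\pi\big)\sum_{L_1,\ldots,L_\ell\ge0}\frac{(Qe^t)^{L_1+\cdots+L_\ell}\,1_\pi}{\prod_{a=1}^\ell\prod_{k=1}^{L_a}\prod_{i=0}^r\big(h_a-\alpha_i+\frac k{\eta_a}z\big)}.
\end{equation}
In \cite[\S6]{Sil} this series is specified by its restrictions to the fixed points of $IX$. To compare, take a fixed point at which $\mu_j$ of the $d$ points lie at the $j$th coordinate point. Then $H_i$ restricts to $\sum_j\mu_j(\alpha_j-\alpha_i)$, and $h_a$ restricts to $\alpha_j$ if the $a$th cycle lies at the $j$th coordinate point. These substitutions turn \eqref{eq:I} into the formula given there.

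\begin{thm}\label{thm:mirror}
For all $d,r\ge1$,
$$I_X(Q,\mathbf t,\mathbf x,z)=J_X\Big(Q,\ \tau+\sum_\pi x_\pi1_\pi,\ z\Big)\mod(\mathbf x)^2.$$
In particular, $I_X(Q,\mathbf t,\mathbf x,-z)$ is an $F[[Q,\mathbf t,\mathbf x]]/(\mathbf x)^2$-valued point of $\mathcal L_X$.
\end{thm}
\begin{proof}
By \eqref{eq:J}, the derivative of $J_X$ at $\theta=\tau$ in a direction $u$ satisfies
$$(\partial_uJ_X,v)=(u,v)+\sum_{n,\beta\ge0}\frac{Q^\beta}{n!}\Big\langle u,\underbrace{\tau,\ldots,\tau}_n,\frac v{z-\psi}\Big\rangle_\beta.$$
By \eqref{eq:divisor}, removing one $\tau$ multiplies $v$ by $t\beta+\tau/z$. When $\beta=0$, the last $\tau$ is removed using $\langle u,\tau,\frac v{z-\psi}\rangle_0=(u,\tau v/z)$. Hence
\begin{equation}\label{eq:derivative}
\partial_uJ_X(Q,\tau,z)=e^{\tau/z}\sum_{\beta\ge0}(Qe^t)^\beta S_\beta u.
\end{equation}
The string equation gives $J_X=z\partial_1J_X$. So Taylor's formula reads
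$$J_X\Big(Q,\tau+\sum_\pi x_\pi1_\pi,z\Big)=e^{\tau/z}\sum_{\beta\ge0}(Qe^t)^\beta\Big(zS_\beta1+\sum_\pi x_\pi S_\beta1_\pi\Big)\mod(\mathbf x)^2.$$
By Proposition \ref{prop:S}, $S_\beta1_\pi=\Phi^\pi_\beta(1)$, so the right side is \eqref{eq:I}.
\end{proof}

\begin{rem}
Equation \eqref{eq:derivative} and Proposition \ref{prop:S} compute the first-order term of $J_X$ in every direction of $H^*_{CR}(X)$, not only the directions $1_\pi$. The argument stops at first order because a cover of a curve with three orbifold marks can have positive genus.
\end{rem}

\begin{rem}
The statement about $\mathcal L_X$ also holds for $r=0$. There \eqref{eq:I} sums to $e^{dQe^t/z}(z+\sum_\pi x_\pi1_\pi)$. By the string equation, this equals $J_X(Q,dQe^t+\sum_\pi x_\pi1_\pi,z)$ modulo $(\mathbf x)^2$.
\end{rem}

\section{Appendix: a graph-sum algorithm in every genus}\label{sec:appendix}
The fixed locus of $X$ consists of finitely many points $BG$, each $G$ a product of symmetric groups. A \emph{Hurwitz-Hodge integral} at such a point is an integral over $\Mbar_{g,n}(BG,0)$ of $\psi$-classes and evaluation classes, divided by the equivariant Euler class of $H^0(C,f^*TX)-H^1(C,f^*TX)$. The virtual localization theorem \cite{GP,CKL} computes an equivariant integral by restricting to the fixed locus and dividing by the Euler class of the virtual normal bundle. In particular, each degree-zero invariant of $X$ is a sum of Hurwitz-Hodge integrals, one for each fixed point.

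In positive degree we also need the contributions of the noncontracted parts of fixed curves. Following an idea of Givental \cite{Giv98,Giv01}, we extract these from genus-zero invariants instead of computing them one by one. The input is the next lemma, which is standard (compare \cite{Giv96,GT}). By Proposition \ref{prop:S}, its right-hand sides are explicit rational functions.

\begin{lem}\label{lem:input}
For $\beta>0$,
\begin{align*}
\Big\langle\frac u{z-\psi}\Big\rangle_\beta&=z\,(S_\beta(z)1,u),\\
\Big\langle\frac u{z-\psi},\frac v{w-\psi}\Big\rangle_\beta&=\frac1{z+w}\sum_{\beta_1+\beta_2=\beta}\sum_\phi(S_{\beta_1}(z)\gamma_\phi,u)\,(S_{\beta_2}(w)\gamma^\phi,v).
\end{align*}
\end{lem}
\begin{proof}
The first formula is the string equation. For the second, evaluate $\langle u\psi^{k+1},v\psi^{l+1},1\rangle_\beta$ once by the string equation, and once by \eqref{eq:TRR} followed by the string equation. This gives
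$$\langle u\psi^k,v\psi^{l+1}\rangle_\beta+\langle u\psi^{k+1},v\psi^l\rangle_\beta=\sum_{\substack{\beta_1+\beta_2=\beta\\\beta_1,\beta_2>0}}\sum_\phi\langle u\psi^k,\gamma_\phi\rangle_{\beta_1}\langle\gamma^\phi,v\psi^l\rangle_{\beta_2}.$$
Multiply by $z^{-k-1}w^{-l-1}$ and sum over $k,l\ge0$. The left side becomes $z+w$ times the desired function, minus $(S_\beta(z)v,u)$ and $(S_\beta(w)u,v)$. These two are the terms with $\beta_2=0$ and $\beta_1=0$.
\end{proof}

\begin{thm}\label{thm:algorithm}
The graph sum \eqref{eq:graphsum} below, with Proposition \ref{prop:S} and Lemma \ref{lem:input}, gives a finite algorithm that expresses any Gromov-Witten invariant of $\Sym^d\P^r$, in any genus, in terms of Hurwitz-Hodge integrals.
\end{thm}
\begin{proof}
We may assume $\beta>0$. By \eqref{eq:divisor}, we may also assume that there are $n\ge1$ marks.

\medskip\noindent\textbf{Cutting fixed curves.}
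If $f:C\to X$ is fixed, a finite cover of $T$ acts on $C$ compatibly with $f$. It acts trivially on contracted components, by stability. It acts nontrivially on the others, since $X^T$ is finite. Each noncontracted component is therefore rational, and its special points lie among its two fixed points, where the tangent weights are nonzero.

Cut $C$ at every node that joins a contracted component to a noncontracted one. Each piece is either a stable map of degree zero or a \emph{chain}, by which we mean a fixed genus-zero map with one or two marks and no contracted component. (A cycle or an unmarked string of noncontracted components would be all of $C$, contrary to $n\ge1$.) The smoothing parameter of a cut node has nonzero weight, so these nodes persist in families of fixed maps. Hence the type of the decomposition is locally constant on the fixed locus. In particular, chains form open and closed substacks of the fixed loci in $\Mbar_{0,1}(X,\beta)$ and $\Mbar_{0,2}(X,\beta)$. Let $\langle\cdots\rangle^{\ch}_\beta$ denote their contribution to the localization formula.

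The type is a connected bipartite graph $\Gamma$ with $n$ numbered legs. A white vertex $\nu$ stands for a piece of degree zero; it has a genus $g_\nu$ and a valence $n_\nu$, counting legs, with $2g_\nu-2+n_\nu>0$. A black vertex stands for a chain; it has a degree $\beta_\nu>0$ and valence $1$ or $2$. We require $h_1(\Gamma)+\sum g_\nu=g$ and $\sum\beta_\nu=\beta$. There are finitely many such graphs.

\medskip\noindent\textbf{The graph sum.}
We recall the usual calculation at a node; compare \cite[\S9]{Liu}. Suppose a cut node has isotropy of order $s$ and maps to a fixed point $p\in IX$ with automorphism group $Z_p$. Gluing is a fiber product over the rigidified inertia stack \cite[\S5.2]{AGV}, and so contributes the degree $\abs{Z_p}/s$. The deformation complex of $f$ differs from the sum of those of the pieces in two ways at this node. The smoothing line, with Euler class $-(\psi+\psi')/s$, is added, and $T_pIX$ is subtracted. Neither has a fixed part, so the virtual class of the fixed locus is induced from those of the pieces, and the node contributes
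$$\frac{\abs{Z_p}\,e_T(T_pIX)}{-\psi-\psi'}.$$
The numerator is the restriction to $(p,p)$ of $\sum_\phi\gamma_\phi\otimes\gamma^\phi$, a class that vanishes at pairs of distinct fixed points. Therefore
\begin{equation}\label{eq:graphsum}
\langle u_1\psi^{k_1},\ldots,u_n\psi^{k_n}\rangle_{g,\beta}=\sum_\Gamma\frac1{\abs{\Aut(\Gamma)}}\prod_{\nu\text{ white}}\langle\cdots\rangle_{g_\nu,0}\prod_{\nu\text{ black}}\langle\cdots\rangle^{\ch}_{\beta_\nu},
\end{equation}
where we insert $u_j\psi^{k_j}$ at the $j$th leg and $\sum_\phi\gamma_\phi\otimes\gamma^\phi/(-\psi-\psi')$ at each edge.

On the locus of chains, each $\psi$-class is a nonzero weight plus a nilpotent class. So
\begin{equation}\label{eq:chains}
\Big\langle\frac u{z-\psi}\Big\rangle^{\ch}_\beta\qquad\text{and}\qquad\Big\langle\frac u{z-\psi},\frac v{w-\psi}\Big\rangle^{\ch}_\beta
\end{equation}
are rational functions, with poles only where $z$ or $w$ is a nonzero weight. They determine the black factors of \eqref{eq:graphsum}. For a leg, we expand at infinity. For an edge, we expand at zero and substitute $-\psi'$, where $\psi'$ is the nilpotent class at the white end. The white factors are then sums of Hurwitz-Hodge integrals.

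\medskip\noindent\textbf{Solving for the chains.}
Apply \eqref{eq:graphsum} to the two known functions of Lemma \ref{lem:input}. The graphs are now trees, and the tree consisting of one black vertex contributes \eqref{eq:chains}. Consider any other tree with a black vertex of degree $\beta$. That is its only black vertex, so each white vertex has one edge and needs at least two legs. Hence $n=2$, and the tree is a univalent black vertex joined to a white vertex that carries both legs. All remaining trees involve only chains of degree less than $\beta$. We can thus solve for \eqref{eq:chains} in terms of Hurwitz-Hodge integrals by induction on $\beta$, treating $n=1$ before $n=2$ in each degree.
\end{proof}

\end{document}
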